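# Quantum state estimation when qubits are lost: optimal copy numbers and a threshold at the erasure capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many copies are needed to estimate an $n$-qubit state when each qubit survives only with probability $\eta$. Let $d=2^n$ and let $\epsilon$ be the error in trace norm. States of rank $r=d^\kappa$ need $\Theta(rd/\epsilon^2)$ copies, the same order as without loss, if $\kappa$ is below the erasure-channel capacity $2\eta-1$. Above it they need exponentially more. Pure states need $\Theta(\max\{2,1/\eta\}^n/\epsilon^2)$ copies for $\eta\neq1/2$, and unrestricted states need $\Theta((1+3/\eta)^n/\epsilon^2)$. When copies are measured one at a time, the exponential rate for pure states is $\max\{4/(1+\eta),1/\eta\}^n$. For every prior, a Bayesian mean estimate attains these bounds without knowledge of $\eta$.

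*Keywords:* quantum state estimation, qubit loss, Bayesian mean estimation, copy complexity

## 1. Introduction

In a multi-photon experiment most copies of the state arrive incomplete. The common remedy is postselection, which keeps only the copies in which all $n$ qubits arrive. This multiplies the cost of tomography by $\eta^{-n}$.

Williams and Lougovski [1] proposed to keep the incomplete events. They included loss in the likelihood, computed the Bayesian mean estimate (BME) [2], and found in two-qubit simulations that it outperforms maximum likelihood on corrected coincidence counts. Later work supplied error regions for unknown efficiencies [3], faster samplers [4], and risk bounds for lossless pseudo-Bayesian estimators [5]. These works do not say how much the incomplete events are worth, or whether the BME extracts their full value.

Without loss the optimal cost is known. Rank-$r$ states need $\Theta(rd/\epsilon^2)$ copies [6, 7], and the price of limiting joint measurements has been determined [8]. Postselection therefore costs $\Theta(rd\,\eta^{-n}/\epsilon^2)$. Tomography under other noise models is studied in [9]. Two older results suggest that one half is a special loss rate. Generic pure states are determined by marginals on slightly more than half of the parties [10], and classical population recovery has a transition at erasure probability $1/2$ [11]. To our knowledge, the optimal cost of tomography under qubit loss has not been determined before.

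In this paper we show that the incomplete events can remove the entire factor $\eta^{-n}$. The threshold for this is the quantum capacity $2\eta-1$ of the erasure channel [12], although the state is not encoded in any way. We also find the optimal cost for pure and for unrestricted states.

Section 2 gives the model and the results. Section 3 treats unrestricted states as a first example. Section 4 treats low-rank states, with joint and then with separate measurements. Section 5 proves the lower bounds. The Appendix proves an information inequality used in Section 4.

## 2. Approach outline

A source emits $N$ copies of $\rho\in\mathcal D_r$, the set of $n$-qubit states of rank at most $r$. Each qubit survives with probability $\eta\in(0,1)$, independently of the other qubits and of the state. The surviving sets $S_1,\dots,S_N$ are observed, and we call them the *record*. The laboratory then holds
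$$\tau_\rho=\rho_{S_1}\otimes\cdots\otimes\rho_{S_N},$$
where $\rho_S$ is the marginal on $S$. Let $N_r(\epsilon)$ be the least $N$ for which some measurement and estimator achieve $\mathbb E\|\hat\rho-\rho\|_1\le\epsilon$ for all $\rho\in\mathcal D_r$.

Given a prior $\pi$ and the record, put $\bar\tau=\int\tau_\rho\,\pi(d\rho)$. The pretty good measurement (PGM) [13] is
$$M(d\rho')=\bar\tau^{-1/2}\tau_{\rho'}\bar\tau^{-1/2}\,\pi(d\rho'),$$
with inverses taken on the support. The BME $\bar\rho$ is the posterior mean of $\rho$ given the record and the outcome. Neither depends on $\eta$ or on the number of copies lost completely.

Throughout, $\epsilon$ is below a small absolute constant. Implied constants may depend on $\eta$ and $\kappa$, but not on $n$, $r$ or $\epsilon$. Define
$$Q=\mathbb E_S\min\{rd,4^{|S|}\},\qquad G=(rd)^2/Q\ \ge\ rd .$$

**Theorem 1.**

(a) If $\kappa<2\eta-1$ and $r\le d^\kappa$, then $N_r(\epsilon)=\Theta(rd/\epsilon^2)$. If $\kappa>2\eta-1$ and $r\ge d^\kappa$, then $N_r(\epsilon)=\Omega(d^{\,c}\,rd/\epsilon^2)$ for some $c=c(\eta,\kappa)>0$.

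(b) For $\eta\ne1/2$, $N_1(\epsilon)=\Theta(\max\{2,1/\eta\}^n/\epsilon^2)$. For $\eta=1/2$, $N_1(\epsilon)=2^{n+O(\sqrt n)}/\epsilon^2$.

(c) $N_d(\epsilon)=\Theta((1+3/\eta)^n/\epsilon^2)$.

(d) For every $r$,
$$\Omega\big(G+r^{\log_2(3+\eta)}\eta^{-n}\big)\le\epsilon^2N_r(\epsilon)\le2^{O(\sqrt n)}\big(G+r^2\eta^{-n}\big).$$

For every prior on $\mathcal D_r$, the PGM followed by the BME reaches average error $\epsilon$ within each of these upper bounds.

Table 1 compares these costs with postselection.

| States | Postselection | All data (optimal) |
|---|---|---|
| Rank $r\le d^\kappa$, $\kappa<2\eta-1$ | $rd\,\eta^{-n}$ | $rd$ |
| Pure, $\eta>1/2$ | $(2/\eta)^n$ | $2^n$ |
| Pure, $\eta<1/2$ | $(2/\eta)^n$ | $\eta^{-n}$ |
| Unrestricted | $(4/\eta)^n$ | $(1+3/\eta)^n$ |

*Table 1. Emitted copies required, in units of $\epsilon^{-2}$ and up to constants.*

Let $N_r^{\rm sep}(\epsilon)$ be the corresponding cost when copies are measured one at a time, possibly adaptively.

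**Theorem 2.** For every $r$, $N_r^{\rm sep}(\epsilon)=\Omega\big((rd)^2(1+\eta)^{-n}/\epsilon^2\big)$. With $\mu=\max\{4/(1+\eta),1/\eta\}$,
$$\Omega(\mu^n/\epsilon^2)\le N_1^{\rm sep}(\epsilon)\le O\big(n^4\mu^n\log(n/\epsilon)/\epsilon^4\big).$$
For every prior on pure states, the BME with a fixed nonadaptive measurement reaches average error $\epsilon$ within this upper bound.

The idea behind the low-rank bounds is as follows. Copies that have lost $k$ qubits are plentiful, and we use them to learn a single marginal on $n-k$ qubits. That marginal confines a purification of $\rho$ to a subspace of dimension $r^24^k$. The rarer copies with fewer losses then have to resolve only this subspace. Repeating the step leaves the complete copies with very little to do.

We use the fidelity $F=\|\sqrt\rho\sqrt\sigma\|_1$, the Bures distance $b=\sqrt{2-2F}$, and $h=\|\sqrt\rho-\sqrt\sigma\|_2$. Logarithms are natural unless a base is shown. We need four standard facts.

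- **(F1)** $b\le h\le\sqrt2\,b$ and $\|\rho-\sigma\|_1\le2b$. The function $h^2$ is jointly convex. The metric $b$ contracts under partial trace and equals the least distance between purifications.
- **(F2)** If $\Pi$ projects onto the support of $\sigma$, then $1-\operatorname{tr}\rho\Pi\le1-F^2\le b^2$.
- **(F3)** If $A$ is binomial with parameters $(M,q)$, then $\mathbb E[1/(A+1)]\le1/((M+1)q)$.
- **(F4)** Fix the record and a continuous loss function. If every finitely supported prior admits a strategy of average risk at most $x$, then one strategy has risk at most $x$ for every $\rho$. This is the minimax theorem [14], applied to the compact convex set of measurements with outcomes in $\mathcal D_r$.

## 3. An example: Bayesian mean estimation of an unrestricted state

We begin with a known property of the PGM, due in this form to Albarelli, Branford and Rubio [15].

**Lemma 1.** Let $f$ be a bounded real function of $\rho$, and let $\rho'$ be the PGM outcome. For any estimator $\hat f$ based on any measurement of $\tau_\rho$,
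$$\mathbb E\big(f(\rho')-f(\rho)\big)^2\le2\,\mathbb E\big(\hat f-f(\rho)\big)^2 .$$

*Proof.* The joint law of $(\rho,\rho')$ is symmetric. With $\Gamma=\int f(\rho)\tau_\rho\,\pi(d\rho)$ and any Hermitian $X$,
$$\mathbb Ef(\rho)f(\rho')=\|\bar\tau^{-1/4}\Gamma\bar\tau^{-1/4}\|_2^2\ge2\operatorname{tr}\Gamma X-\|\bar\tau^{1/4}X\bar\tau^{1/4}\|_2^2\ge2\operatorname{tr}\Gamma X-\operatorname{tr}\bar\tau X^2 .$$
Take $X$ to be the first-moment operator of $\hat f$. Then $\operatorname{tr}\Gamma X=\mathbb E\hat ff$ and $\operatorname{tr}\bar\tau X^2\le\mathbb E\hat f^2$. Substituting into $2\mathbb Ef^2-2\mathbb Ef(\rho)f(\rho')$ gives the claim. ∎

For a Pauli string $P$ of weight $|P|$, let $A_P$ count the copies in which the support of $P$ survives. Measure $P$ on those copies and divide the sum of the outcomes by $A_P+1$. This estimates $x=\operatorname{tr}\rho P$ with mean square error
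$$\frac{A_P(1-x^2)+x^2}{(A_P+1)^2}\le\frac1{A_P+1}.$$
These measurements are incompatible, but Lemma 1 applies to each $P$ separately. The posterior mean minimizes the mean square error, so for every record
$$d\,\mathbb E\|\bar\rho-\rho\|_2^2\le d\,\mathbb E\|\rho'-\rho\|_2^2\le\sum_P\frac2{A_P+1}.$$
Now use $\|\cdot\|_1^2\le d\|\cdot\|_2^2$, (F3), and $\sum_P\eta^{-|P|}=(1+3/\eta)^n$. This gives
$$\mathbb E\|\bar\rho-\rho\|_1^2\le\frac{2(1+3/\eta)^n}{N+1}.\tag{1}$$
The bound holds for every prior, including the Hilbert–Schmidt prior of [1]. Applying (F4) to each record gives the upper bound in Theorem 1(c).

## 4. Bayesian mean estimation of low-rank states

In Sections 4.1 and 4.2 the state $\rho$ is drawn from a finitely supported prior on $\mathcal D_r$.

### 4.1 Estimating one marginal

Our tool is a quantum form of the mutual-information argument of Yang and Barron [16]. Variants of the PGM have been used for other learning tasks, for example in [17].

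**Lemma 2.** Let $\omega=\sum_jp_j|j\rangle\langle j|\otimes\omega^j_{BC}$ be a state on $JBC$, and let $\nu_j$ be states on $C$. Some measurement on $B$ has an outcome $J'$ with
$$\mathbb E\,h^2(\nu_J,\nu_{J'})\le4\,I(J;C|B)_\omega+4\sum_jp_j\,h^2(\omega^j_{BC},\omega^j_B\otimes\nu_j).$$

The proof is in the Appendix.

**Lemma 3.** Let $J$ be a function of $\rho$ with entropy $H(J)$, and let $\sigma_j\in\mathcal D_r$ satisfy $\mathbb E\,b^2(\rho,\sigma_J)\le s$. Given $M\ge1$ copies with surviving sets $S_1,\dots,S_M$, there are an index $i$ and a measurement with outcome $\hat\rho\in\mathcal D_r$ such that
$$\mathbb E\,b^2(\rho_{S_i},\hat\rho_{S_i})\le18s+8H(J)/M .$$

*Proof.* Call the copies $C_1,\dots,C_M$. By the chain rule,
$$\sum_iI(J;C_i|C_1\cdots C_{i-1})=I(J;C_1\cdots C_M)\le H(J).$$
Choose $i$ whose term is at most $H(J)/M$. Apply Lemma 2 with $B=C_1\cdots C_{i-1}$, $C=C_i$ and $\nu_j=(\sigma_j)_{S_i}$.

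Given $\rho$, the systems $B$ and $C$ are in a product state. Joint convexity therefore bounds the sum in Lemma 2 by $\mathbb E\,h^2(\rho_{S_i},\nu_J)\le2s$. Hence $\mathbb E\,h^2(\nu_J,\nu_{J'})\le4H(J)/M+8s$. Put $\hat\rho=\sigma_{J'}$ and use
$$b^2(\rho_{S_i},\nu_{J'})\le2b^2(\rho,\sigma_J)+2h^2(\nu_J,\nu_{J'}).\qquad∎$$

### 4.2 Parametrizing the states that fit a marginal

Let $\mathcal H_S$ be the Hilbert space of the qubits in $S$.

**Lemma 4.** Fix $\rho_0\in\mathcal D_r$ and a nonzero subspace $V\subseteq\mathcal H_S$. Suppose $W=V\otimes\mathcal H_{S^c}\otimes\mathbb C^r$ has dimension at most $m$. Put
$$u=\mathbb E\,b^2(\rho,\rho_0),\qquad t=1-\mathbb E\operatorname{tr}\rho_S\Pi_V .$$
For every $\gamma>0$ there are a function $J$ of $\rho$ and states $\sigma_j\in\mathcal D_r$ with
$$\mathbb E\,b^2(\rho,\sigma_J)\le4t+2\gamma,\qquad H(J)\le m\log(2+35u/\gamma).$$

*Proof.* We may take $m=\dim W$. Fix a purification $\psi_0\in\mathbb C^d\otimes\mathbb C^r$ of $\rho_0$. Choose a purification $\psi$ of $\rho$ with $\|\psi-\psi_0\|=b(\rho,\rho_0)$.

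Expand $\Pi_W(\psi-\psi_0)$ in a real orthonormal basis of $W$. Round its $2m$ coordinates to the nearest multiples of $a=\sqrt{\gamma/m}$, and let $J\in\mathbb Z^{2m}$ list the multipliers. The vector $w_J=\Pi_W\psi_0+aJ$ satisfies $\mathbb E\|\psi-w_J\|^2\le t+\gamma/2$. Normalizing $w_J$ at most doubles its distance from $\psi$ (if $w_J=0$, take any unit vector). Let $\sigma_J$ be the reduced state of the normalized vector. This gives the first bound.

Rounding at most doubles absolute values, so $\mathbb E\|J\|^2\le4mu/\gamma$. An integer variable with second moment $v$ has entropy at most $\frac12\log(2\pi e(v+\frac1{12}))$. Subadditivity and concavity give $H(J)\le m\log(2\pi e(2u/\gamma+\frac1{12}))$, which implies the second bound. ∎

### 4.3 Estimating the full state

Let $q(k)$ be the probability that a copy loses at most $k$ qubits. A *schedule* is a sequence of integers $n\ge k_1>\dots>k_L=0$. Set $m_1=rd$, and $m_\ell=r^24^{k_{\ell-1}}$ for $\ell\ge2$.

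**Proposition 1.** There is an absolute constant $K$ such that, for every schedule, some strategy achieves
$$\sup_{\rho\in\mathcal D_r}\mathbb E\,b^2(\rho,\hat\rho)\le\frac\Sigma N,\qquad\Sigma=\sum_{\ell=1}^LK^{L-\ell+1}\frac{m_\ell}{q(k_\ell)}.\tag{2}$$
For every prior, the PGM followed by the BME has $\mathbb E\|\bar\rho-\rho\|_1\le8\sqrt{\Sigma/N}$.

*Proof.* Fix the record and a finitely supported prior. Suppose earlier outcomes give an estimate $\rho_0$ with $\mathbb E\,b^2(\rho,\rho_0)\le\delta\le2$. We describe a round of $L$ stages that halves $\delta$.

Stage $\ell$ uses $M_\ell$ fresh copies, each missing at most $k_\ell$ qubits. It applies Lemmas 4 and 3 to the current posterior. It returns an estimate $\hat\rho\in\mathcal D_r$ and a set $S$ with $|S^c|\le k_\ell$. Let $t_\ell$ be the resulting value of $\mathbb E\,b^2(\rho_S,\hat\rho_S)$.

In stage 1, take $W$ to be the whole space, of dimension $m_1$, and put $t_0=0$. In stage $\ell\ge2$, let $V$ be the support of the marginal $\hat\rho_S$ returned by stage $\ell-1$. Then $\dim V\le r2^{k_{\ell-1}}$, so $\dim W\le m_\ell$. By (F2), the quantity $t$ of Lemma 4 averages to at most $t_{\ell-1}$. Averaging over earlier outcomes and using concavity of the logarithm gives
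$$t_\ell\le72\,t_{\ell-1}+36\gamma_\ell+\frac{8m_\ell}{M_\ell}\log\Big(2+\frac{35\delta}{\gamma_\ell}\Big).\tag{3}$$

Put $T_\ell=\frac\delta2\,100^{\ell-L}$ and $\gamma_\ell=T_\ell/200$. The logarithm in (3) is then $O(L-\ell+1)$. For a sufficiently large absolute constant $K_0$, the choice
$$M_\ell=\lceil K_0^{L-\ell+1}m_\ell/\delta\rceil$$
makes the last term at most $T_\ell/10$. By induction, $t_\ell\le(0.72+0.18+0.10)T_\ell=T_\ell$. The last stage uses complete copies, so its estimate has $\mathbb E\,b^2(\rho,\hat\rho)\le\delta/2$.

Start from the trivial bound $\delta=2$ and repeat the round. The costs form a geometric series, so error $\delta_*$ is reached with at most $4K_0^{L-\ell+1}m_\ell/\delta_*$ copies in all the stages numbered $\ell$.

Reserve disjoint groups of $\lfloor N2^{-(L-\ell+1)}\rfloor$ copies for these stages. Let $A_\ell$ count the copies in group $\ell$ that miss at most $k_\ell$ qubits. The error reached is at most
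$$\sum_\ell\frac{8K_0^{L-\ell+1}m_\ell}{A_\ell+1},$$
and this is trivially true if some $A_\ell=0$. The bound does not depend on the prior, so by (F4) one strategy achieves it for all $\rho$. Averaging over records with (F3) proves (2), with $K=16K_0$.

For an arbitrary prior, apply Lemma 1 to each coordinate of $\sqrt\rho$, using the estimator $\sqrt{\hat\rho}$. With (F1), this gives $\mathbb E\,h^2(\rho,\rho')\le4\Sigma/N$, and so $\mathbb E\|\rho'-\rho\|_1\le4\sqrt{\Sigma/N}$. Finally, $\|\bar\rho-\rho'\|_1$ is at most the posterior expectation of $\|\rho-\rho'\|_1$. The error of the BME is therefore at most twice that of $\rho'$. ∎

In particular, $N_r(\epsilon)\le\lceil4\Sigma/\epsilon^2\rceil$. The proof uses the law of $S$ only through $q$, so Proposition 1 also covers unequal efficiencies and losses correlated within a copy.

### 4.4 Choosing the schedule

Put $g(k)=r^24^k/q(k)$, so that $g(0)=r^2\eta^{-n}$. A binomial distribution function is log-concave, so $g$ is log-convex. Hence $g(k)\le\max\{g(0),g(k_1)\}$ for $0\le k\le k_1$.

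A schedule descending from $k_1$ in steps of $\Delta$, with the last step possibly shorter, has $L\le n/\Delta+2$ and
$$\Sigma\le LK^L\Big(\frac{rd}{q(k_1)}+4^\Delta\max\{g(0),g(k_1)\}\Big).\tag{4}$$

*Below capacity.* Let $\zeta=2\eta-1-\kappa>0$ and $r\le d^\kappa$, which forces $\eta>1/2$. Take $k_1=\lceil(1-\eta)n\rceil$. This is at least the median number of losses, so $q(k_1)\ge1/2$. Then
$$g(k_1)\le8r^2d^{2-2\eta}\le8rd\cdot d^{-\zeta},\qquad g(0)=rd\cdot r(2\eta)^{-n}\le rd\cdot d^{-\zeta}.$$
The second bound uses $\log_2(2\eta)\ge2\eta-1$ on $[\frac12,1]$.

With $\Delta=\lceil\zeta n/2\rceil$ we have $4^\Delta\le4d^\zeta$ and $L\le2/\zeta+2$. Equation (4) gives $\Sigma=O(rd)$. This is the upper bound in Theorem 1(a), and in 1(b) for $\eta>1/2$.

*More than half the qubits lost.* Let $\beta=\eta/(1-\eta)$. For $k\le n/2$ we have $\binom nk\ge\binom{2k}k\ge4^k/(2k+1)$, and hence
$$4^k/q(k)\le(2k+1)\beta^k\eta^{-n}.\tag{5}$$
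For $\eta<1/2$, define $\lambda>0$ by $4^\lambda=\beta^{-1/2}$. Build the schedule upward from $0$ by the rule
$$k\mapsto\min\{\lfloor n/2\rfloor,\ k+1+\lfloor\lambda k\rfloor\},$$
stopping at $k_1=\lfloor n/2\rfloor$. Then $L-\ell=O(\log(k_\ell+2))$. Also $m_\ell\le4\beta^{-k_\ell/2}r^24^{k_\ell}$ for every $\ell$, including $\ell=1$. Therefore
$$\Sigma\le r^2\eta^{-n}\sum_{k\ge0}(k+2)^{O(1)}\beta^{k/2}=O(r^2\eta^{-n}).$$
This is the upper bound in Theorem 1(b) for $\eta<1/2$.

*General rank.* Choose $k_1$ to maximize $\Pr[|S^c|=k]\min\{rd,4^{n-k}\}$. Then
$$q(k_1)\min\{rd,4^{n-k_1}\}\ge Q/(n+1).$$
It follows that $rd/q(k_1)$ and $g(k_1)$ are both at most $(n+1)G$. Equation (4) with $\Delta=\lceil\sqrt n\rceil$ gives the upper bound in Theorem 1(d). For $r=1$ and $\eta=1/2$ we have $Q\ge d/2$, which gives the remaining upper bound in 1(b).

### 4.5 Measuring one copy at a time

Measure the surviving qubits of each copy with the measurement given by a finite complex projective 4-design. Ambainis and Emerson [18] showed that its outcome distributions satisfy
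$$\|p_\sigma-p_{\sigma'}\|_1\ge c\|\sigma-\sigma'\|_2$$
for an absolute constant $c>0$.

Fix the record and a prior on pure states $\rho=|\psi\rangle\langle\psi|$. Use a schedule with unit steps, and reserve $\lfloor N/(n+1)\rfloor$ copies for each stage. Let $A_\ell$ again count those missing at most $k_\ell$ qubits. Stage $\ell$ will produce a subspace $W_\ell\subseteq\mathbb C^d$ of dimension at most $4^{k_\ell}$. Write $t_\ell=1-\mathbb E\|\Pi_{W_\ell}\psi\|^2$, and start from $W_0=\mathbb C^d$, $t_0=0$.

Let $\gamma\in(0,1)$. The unit sphere of $W_{\ell-1}$ has a $\sqrt\gamma$-net with at most $(9/\gamma)^{m_\ell}$ points. Let $w_J$ be the net point nearest to the normalized projection of $\psi$. Then
$$\mathbb E|\langle w_J|\psi\rangle|^2\ge1-t_{\ell-1}-\gamma .$$

By the chain rule, some usable copy has an outcome whose mutual information with $J$, given the earlier outcomes, is at most $m_\ell\log(9/\gamma)/A_\ell$. Let $S$ be its surviving set. Let $\bar\sigma$ be the mean of $\rho_S$ given the earlier outcomes, and $\sigma^J$ its mean given $J$ as well. Pinsker's inequality and the design bound give
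$$\mathbb E\|\sigma^J-\bar\sigma\|_2^2\le Cm_\ell\log(9/\gamma)/A_\ell .$$

Let $V$ be spanned by the top $2^{k_\ell}$ eigenvectors of $\bar\sigma$, or be all of $\mathcal H_S$ if that space is smaller. Put $W_\ell=V\otimes\mathcal H_{S^c}$. The support $V_J$ of the marginal of $w_J$ on $S$ has dimension at most $2^{k_\ell}$. Hence
$$\begin{aligned}1-t_\ell=\mathbb E\operatorname{tr}\bar\sigma\Pi_V&\ge\mathbb E\operatorname{tr}\bar\sigma\Pi_{V_J}\\&\ge\mathbb E\operatorname{tr}\sigma^J\Pi_{V_J}-2^{k_\ell/2}\,\mathbb E\|\sigma^J-\bar\sigma\|_2 .\end{aligned}$$
Since $w_J\in V_J\otimes\mathcal H_{S^c}$, we have $\mathbb E\operatorname{tr}\sigma^J\Pi_{V_J}\ge\mathbb E|\langle w_J|\psi\rangle|^2$. Summing over the stages, with a larger constant $C'$,
$$t_L\le L\gamma+\sum_\ell\sqrt{\frac{C'2^{k_\ell}m_\ell\log(9/\gamma)}{A_\ell+1}}.\tag{6}$$
This also holds trivially if some $A_\ell=0$.

The space $W_L$ is a line, so it defines a pure estimate with mean square Hilbert–Schmidt error $2t_L$. The BME does at least as well. Moreover, $\bar\rho-\rho$ is traceless with at most one negative eigenvalue, so $\|\bar\rho-\rho\|_1\le2\|\bar\rho-\rho\|_2$. Thus $\mathbb E\|\bar\rho-\rho\|_1^2\le8t_L$.

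Take $\gamma=\epsilon^2/(16(n+1))$ and average (6) using (F3) and Jensen's inequality. Error $\epsilon$ is reached with
$$N=O\big(n^3\Lambda\log(n/\epsilon)/\epsilon^4\big),\qquad\Lambda=\max_\ell\,2^{k_\ell}m_\ell/q(k_\ell).$$
The first term of $\Lambda$ is $2^{n+k_1}/q(k_1)$, and the others equal $4\cdot8^{k_\ell}/q(k_\ell)$. We show that $\Lambda=O(n\mu^n)$ for a suitable $k_1$.

- For $\eta<1/3$, take $k_1=\lfloor n/2\rfloor$. Since $2\beta<1$, equation (5) gives $\Lambda=O(n\eta^{-n})$.
- For $\eta\ge1/3$, the weights $2^{-k}\Pr[|S^c|=k]$ sum to $((1+\eta)/2)^n$. They are proportional to a binomial law with parameter $(1-\eta)/(1+\eta)\le1/2$, so they have a maximizer $k_1\le n/2$. Then $8^{k_1}/q(k_1)\le2^{n+k_1}/q(k_1)\le(n+1)(4/(1+\eta))^n$. Log-convexity of $8^k/q(k)$ bounds the remaining terms.

The minimax theorem, applied to estimators for this fixed measurement and each record, gives the same guarantee for every pure state. This proves the upper bound in Theorem 2.

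## 5. BME performance against all other strategies

### 5.1 Counting the visible parameters

We vary the support of the state and bound the trace of the Fisher information, as Nayak and Zhou [8] do without loss. Assume $r\le d/2$. For larger $r$, use rank $d/2$, which changes only constants.

For $Z\in\mathbb C^{(d-r)\times r}$, put
$$\Psi=\begin{pmatrix}\mathbb 1_r\\Z\end{pmatrix},\qquad\psi=\Psi/\|\Psi\|_2,\qquad\rho_Z=\psi\psi^\dagger .$$
We regard $\psi$ as a purification of $\rho_Z$. There are $D=2r(d-r)\in[rd,2rd]$ real parameters, and $Z\mapsto\psi$ is $r^{-1/2}$-Lipschitz. Let $\mathcal I$ be the Fisher information matrix of a strategy.

The quantum Fisher information of $\rho_S$ along a unit direction is
$$\sup_{X=X^\dagger}\big[2\operatorname{tr}X\partial\rho_S-\operatorname{tr}X^2\rho_S\big]=\sup_X\big[4\operatorname{Re}\langle X\psi,\partial\psi\rangle-\|X\psi\|^2\big]\le\frac4r .$$
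It vanishes when $\partial\rho_S=0$, so its matrix has rank at most $4^{|S|}$. Its trace is therefore at most $(4/r)\min\{D,4^{|S|}\}$. By additivity and the Braunstein–Caves inequality [19], every strategy satisfies
$$\operatorname{tr}\mathcal I\le8NQ/r.\tag{7}$$

For separate measurements we use an argument of Gill–Massar type [20]. An effect $E$ on $\mathcal H_S$ with probability $p$ has
$$\|\nabla p\|^2\le\frac4r\|E\psi\|^2\le\frac4r\,p\operatorname{tr}E .$$
Each copy thus contributes at most $4\cdot2^{|S|}/r$ to $\operatorname{tr}\mathcal I$. By the chain rule for Fisher information, (7) then holds with $Q$ replaced by $\mathbb E\,2^{|S|}=(1+\eta)^n$, even for adaptive strategies.

Give the parameters independent $\mathcal N(0,v)$ priors with $Dv=ra^2$, where $a=128\epsilon$. Suppose $N\le(rd)^2/(8Qa^2)$, so that $\operatorname{tr}\mathcal I\le D/v$. The van Trees inequality [21] shows that the posterior mean $\bar Z$ satisfies
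$$\mathbb E\|\bar Z-Z\|_2^2\ge\frac{D^2}{D/v+\mathbb E\operatorname{tr}\mathcal I}\ge\frac{ra^2}2 .$$

The Gaussian fourth moment in Schatten norm is $\mathbb E\|Z\|_4^4=a^4rd/(d-r)\le2ra^4$. Hence $\mathbb E\|\bar Z-Z\|_4^4\le32ra^4$. Hölder's inequality in the form
$$\mathbb E\|\cdot\|_2^2\le(\mathbb E\|\cdot\|_1)^{2/3}(\mathbb E\|\cdot\|_4^4)^{1/3}$$
gives $\mathbb E\|\bar Z-Z\|_1\ge ra/16$. The posterior mean is within a factor two of optimal in any norm, so every estimator has $\mathbb E\|\hat Z-Z\|_1\ge ra/32$.

The lower left block of $\rho_Z$ is $Z/(r+\|Z\|_2^2)$. Let $\hat Z$ be $r$ times that block of $\hat\rho$. Then
$$\|\hat Z-Z\|_1\le r\|\hat\rho-\rho_Z\|_1+\|Z\|_2^3/\sqrt r .$$
Since $\mathbb E\|Z\|_2^4\le2r^2a^4$, the last term has mean at most $2ra^3$. For small $\epsilon$ we obtain
$$\mathbb E\|\hat\rho-\rho_Z\|_1\ge a/32-2a^3\ge2\epsilon .$$
This proves $N_r(\epsilon)=\Omega(G/\epsilon^2)$, and with the replaced value of $Q$ it proves the first claim of Theorem 2.

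Above capacity, put $\xi=(\kappa+1-2\eta)/4>0$. For $r\ge d^\kappa$, Hoeffding's inequality gives
$$\frac Q{rd}\le\Pr[|S|>(\eta+\xi)n]+\frac{4^{(\eta+\xi)n}}{d^{1+\kappa}}\le e^{-2\xi^2n}+d^{-2\xi}.$$
Together with $G\ge rd$, this completes Theorem 1(a).

### 5.2 Coherences that one lost qubit destroys

Suppose two states satisfy $N\,\mathbb E_S\,b^2(\rho_S,\rho'_S)\le1/4$. Their $N$ lossy copies then have fidelity at least $7/8$, and hence trace distance at most $1/2$. Every test between them errs with average probability at least $1/4$.

For $r=1$, take $(|0^n\rangle+e^{\pm i\alpha}|1^n\rangle)/\sqrt2$ with $\sin\alpha=8\epsilon$ and $\alpha$ small. These states are $16\epsilon$ apart in trace norm. Their marginals agree unless every qubit survives, so $\mathbb E_S\,b^2\le128\eta^n\epsilon^2$. Hence $N_1(\epsilon)=\Omega(\eta^{-n}/\epsilon^2)$. With Section 5.1, this completes Theorem 1(b) and Theorem 2.

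For $r\ge2$ we use random Pauli perturbations, as in [22], with amplitudes matched to the loss. Let $n_1=\lfloor\log_2r\rfloor-1$ and $n_2=n-n_1\ge1$. For Pauli strings $P$ on $n_1$ qubits, put
$$a_P^2=\frac{a^2\eta^{-|P|}}{(1+3/\eta)^{n_1}},\qquad T_z=\sum_Pz_Pa_PP,$$
where the $z_P$ are independent uniform signs and $a>0$ is chosen below. Note that $\sum_Pa_P^2=a^2$. Define
$$\rho_z=2^{-n_1-1}\big(\mathbb 1\otimes\Pi+T_z\otimes\bar X\big),$$
where $\Pi$ projects onto the span of $|0^{n_2}\rangle$ and $|1^{n_2}\rangle$, and $\bar X=|0^{n_2}\rangle\langle1^{n_2}|+|1^{n_2}\rangle\langle0^{n_2}|$.

Bandeira, Boedihardjo and van Handel [23] proved that a centered Gaussian Hermitian matrix $Y$ of size $m$ satisfies
$$\mathbb E\|Y\|\le C\big(\|\mathbb EY^2\|^{1/2}+\|\operatorname{Cov}Y\|^{1/2}(\log m)^{3/2}\big),$$
where $\operatorname{Cov}Y$ is the covariance matrix of its entries. For $T_z$ with Gaussian coefficients in place of signs,
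$$\|\mathbb EY^2\|=a^2,\qquad\|\operatorname{Cov}Y\|=2^{n_1}\max_Pa_P^2\le a^2(2/3)^{n_1}.$$
Replacing Gaussians by signs increases the expected norm by at most $\sqrt{\pi/2}$. By Markov's inequality there is an absolute constant $C_0$ such that $\|T_z\|\le C_0a$ for at least three quarters of the vectors $z$. Call these vectors *good*.

Take $a=16C_0\epsilon$, with $\epsilon$ small enough that $C_0a\le1/2$. Each good $\rho_z$ is then a state of rank $2^{n_1+1}\le r$. Its eigenvalues on the common support are at least $2^{-n_1-2}$.

If good vectors $z,z'$ differ only at $P$, then
$$b^2\le h^2\le\frac{\|\rho_z-\rho_{z'}\|_2^2}{4\cdot2^{-n_1-2}}=2a_P^2 .$$
Their marginals agree unless the support of $P$ and all of the last $n_2$ qubits survive. Therefore
$$\mathbb E_S\,b^2\le2a_P^2\eta^{|P|+n_2}=2a^2\eta^n(3+\eta)^{-n_1}.$$

Suppose $N\le(3+\eta)^{n_1}\eta^{-n}/(8a^2)$. Let $\hat z$ be the good vector whose state is nearest to $\hat\rho$ in trace norm. For each $P$, both $z$ and its flip at $P$ are good with probability at least $1/2$. The testing bound gives $\Pr[z\text{ good},\ \hat z_P\ne z_P]\ge1/8$.

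For good $z$, the inequality $\|\cdot\|_1\ge\|\cdot\|_2^2/\|\cdot\|$ yields
$$2\|\hat\rho-\rho_z\|_1\ge\|\rho_{\hat z}-\rho_z\|_1=2^{-n_1}\|T_{\hat z}-T_z\|_1\ge\frac2{C_0a}\sum_{P:\,\hat z_P\ne z_P}a_P^2 .$$
Averaging shows that some good state has risk at least $a/(8C_0)=2\epsilon$. Since $2^{n_1}\ge r/4$,
$$N_r(\epsilon)=\Omega\big(r^{\log_2(3+\eta)}\eta^{-n}/\epsilon^2\big).$$
This completes Theorem 1(d), and the case $r=d$ completes 1(c).

## 6. Conclusions

Keeping incomplete events saves an exponential factor over postselection. Below the erasure capacity it restores the lossless order $rd/\epsilon^2$. For pure and unrestricted states we have found the optimal cost, and the BME attains it under every prior. Joint measurements on several copies are necessary for the full saving: by Theorem 2, separate measurements pay a factor of order at least $(2/(1+\eta))^n$ over their lossless cost $r^2d/\epsilon^2$.

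The lower bounds also apply to the outcome-dependent detectors of [1], with $\eta$ the largest pathway efficiency, because such detectors can be simulated by discarding further clicks. The upper bounds assume state-independent loss and entangling measurements on the surviving qubits. They bound the number of copies, not the computation time, and their constants are not optimized.

Three gaps remain. The pure-state cost at $\eta=1/2$ is determined only up to a factor $2^{O(\sqrt n)}$. In Theorem 1(d), the exponent of $r$ in the second term lies between $\log_2(3+\eta)$ and $2$. Theorem 2 fixes the exponential rate in $n$ but not the dependence on $\epsilon$.

## References

1. B. P. Williams and P. Lougovski, *New J. Phys.* **19**, 043003 (2017); arXiv:1610.03714.
2. R. Blume-Kohout, *New J. Phys.* **12**, 043034 (2010).
3. J. Y. Sim, J. Shang, H. K. Ng and B.-G. Englert, arXiv:1904.11202.
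4. J. M. Lukens, K. J. H. Law, A. Jasra and P. Lougovski, *New J. Phys.* **22**, 063038 (2020).
5. T. T. Mai and P. Alquier, arXiv:1605.05933.
6. R. O'Donnell and J. Wright, *Proc. STOC* (2016); J. Haah, A. W. Harrow, Z. Ji, X. Wu and N. Yu, *IEEE Trans. Inf. Theory* **63**, 5628 (2017).
7. T. Scharnhorst, J. Spilecki and J. Wright, "Optimal lower bounds for quantum state tomography" (2025).
8. A. Nayak and X. Zhou, arXiv:2609.10514; U. Keskin, J. Luo, M. Majid and M. Radzihovsky, arXiv:2609.05718.
9. Z. Qin, arXiv:2608.05526; C. Li et al., arXiv:2603.01521.
10. N. S. Jones and N. Linden, *Phys. Rev. A* **71**, 012324 (2005).
11. Y. Polyanskiy, A. T. Suresh and Y. Wu, "Sample complexity of population recovery", *Proc. COLT* (2017).
12. C. H. Bennett, D. P. DiVincenzo and J. A. Smolin, *Phys. Rev. Lett.* **78**, 3217 (1997).
13. V. P. Belavkin, *Stochastics* **1**, 315 (1975); P. Hausladen and W. K. Wootters, *J. Mod. Opt.* **41**, 2385 (1994).
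14. K. Fan, *Proc. Natl. Acad. Sci. USA* **39**, 42 (1953).
15. F. Albarelli, D. Branford and J. Rubio, arXiv:2511.16645.
16. Y. Yang and A. Barron, *Ann. Statist.* **27**, 1564 (1999).
17. S. Grewal, A. Pelecanos, J. Spilecki, E. Tang and J. Wright, arXiv:2610.06781.
18. A. Ambainis and J. Emerson, "Quantum t-designs: t-wise independence in the quantum world", *Proc. CCC* (2007).
19. S. L. Braunstein and C. M. Caves, *Phys. Rev. Lett.* **72**, 3439 (1994).
20. R. D. Gill and S. Massar, *Phys. Rev. A* **61**, 042312 (2000).
21. R. D. Gill and B. Y. Levit, *Bernoulli* **1**, 59 (1995).
22. J. Acharya, A. Dharmavarapu, Y. Liu and N. Yu, "Pauli measurements are near-optimal for single-qubit tomography" (2025).
23. A. S. Bandeira, M. T. Boedihardjo and R. van Handel, *Invent. Math.* **234**, 419 (2023); arXiv:2108.06312.
24. D. Sutter, M. Berta and M. Tomamichel, *Commun. Math. Phys.* **352**, 37 (2017); arXiv:1604.03023.
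25. E. H. Lieb, *Adv. Math.* **11**, 267 (1973).

## Appendix. Proof of Lemma 2

The least achievable error and the right side of the claimed inequality are continuous in the states $\omega^j_{BC}$. We may therefore assume $\omega>0$. We use the PGM of the ensemble $\{p_j,\omega_B^j\}$. Identity factors are suppressed, and $\langle\cdot,\cdot\rangle$ is the Hilbert–Schmidt inner product.

Write $I=I(J;C|B)_\omega$ and
$$\Theta=\tfrac12\big(\log\omega+\log\omega_{JB}-\log\omega_B+\log\omega_{BC}\big).$$
The Gibbs variational principle gives
$$\log\operatorname{tr}e^\Theta\ge\operatorname{tr}\omega(\Theta-\log\omega)=-I/2 .$$

The multivariate Golden–Thompson inequality [24, Corollary 3.3] implies that, for Hermitian $H_1,\dots,H_4$, there is a real $y$ with
$$\Big\|\exp\sum_jH_j\Big\|_2\le\Big\|\prod_je^{(1+iy)H_j}\Big\|_2 .$$
Apply it to the four terms of $\Theta/2$, in the order written. We obtain $e^{-I/2}\le\langle\sqrt\omega,Z\rangle$, where
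$$Z=\omega_{JB}^{(1+iy)/4}\,X\,\omega_{JB}^{(1-iy)/4},\qquad X=\omega_B^{-(1+iy)/4}\,\omega_{BC}^{1/2}\,\omega_B^{-(1-iy)/4}.$$

Note that $\|\omega_B^{1/4}X\omega_B^{1/4}\|_2^2=\operatorname{tr}\omega_{BC}=1$. By Lieb's theorem [25], the map $\sigma\mapsto\operatorname{tr}\sqrt\sigma X\sqrt\sigma X$ is concave. Hence
$$\|Z\|_2^2=\sum_jp_j\operatorname{tr}\sqrt{\omega_B^j}\,X\sqrt{\omega_B^j}\,X\le\operatorname{tr}\sqrt{\omega_B}\,X\sqrt{\omega_B}\,X=1 .$$
Extend $Z$ by one extra coordinate to a unit vector $\tilde Z$. Then $\|\tilde Z-\sqrt\omega\|^2\le2-2e^{-I/2}\le I$.

Consider the unit vector
$$Y=\sum_j\sqrt{p_j}\,|j\rangle\langle j|\otimes\sqrt{\omega_B^j}\otimes\sqrt{\nu_j}.$$
Its squared distance from $\sqrt\omega$ is $s=\sum_jp_jh^2(\omega^j_{BC},\omega^j_B\otimes\nu_j)$. The triangle inequality gives
$$2-2\langle Y,Z\rangle=\|\tilde Z-Y\|^2\le2I+2s.\tag{8}$$

Put $\Gamma=\sum_jp_j\,\omega_B^j\otimes\sqrt{\nu_j}$. Since $Y$ commutes with $\omega_{JB}$, we have $\langle Y,Z\rangle=\operatorname{tr}\Gamma X$. By Cauchy–Schwarz,
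$$\langle Y,Z\rangle\le\|\omega_B^{-1/4}\Gamma\omega_B^{-1/4}\|_2=:\sqrt{\mathcal A}.$$
Expanding the square gives
$$\mathcal A=\sum_{j,j'}p_jp_{j'}\operatorname{tr}\big(\omega_B^j\omega_B^{-1/2}\omega_B^{j'}\omega_B^{-1/2}\big)\operatorname{tr}\sqrt{\nu_j}\sqrt{\nu_{j'}}=\mathbb E\operatorname{tr}\sqrt{\nu_J}\sqrt{\nu_{J'}} .$$
Combining this with (8),
$$\mathbb E\,h^2(\nu_J,\nu_{J'})=2(1-\mathcal A)\le4(1-\sqrt{\mathcal A})\le4I+4s.\qquad∎$$
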